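\documentclass{article}

\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}[1]{\mathbb{P}\!\left\{{#1}\right\}}
\newcommand{\PPst}[2]{\mathbb{P}\!\left\{{#1}\ \middle|\ {#2}\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ci}{\mathrm{CI}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}

\title{A Direct Proof of Coverage after Stable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zrnic and Jordan showed that classical confidence intervals, computed at error level $\delta e^{-\eta}$, miss a target chosen by an $(\eta,\tau,\nu)$-stable algorithm with probability at most $\delta+\tau+\nu$. Their proof passes through a lemma on the joint law of the data and the selection. We give a proof with no lemma, which bounds the mean of one real random variable from below and from above. It applies to arbitrary data and selection spaces, and it yields the slightly smaller bound $\delta+\tau+\nu-\tau\nu$. We show that this is the exact worst case whenever it is at most one.
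\end{abstract}

\section{Introduction}

A confidence interval is calibrated for a target named in advance. An analyst who picks the target after seeing the data may favor exactly those targets whose intervals happen to be wrong. Some correction is then needed, and its size should reflect how strongly the choice responds to the data.

Zrnic and Jordan~\cite{zrnic} measure this response by \emph{algorithmic stability}. They compare the selection $\hat S$ to an \emph{oracle} $\hat S_0$, a random selection that may depend on the distribution of the data but never sees the sample. Their main theorem turns this comparison into a coverage guarantee, and their intervals for the winning effect, the LASSO, and marginal screening all rest on it. The purpose of this note is to simplify its proof.

Let $\beta_S$ be the target attached to a selection $S$, and let $\ci_S^{(\alpha)}$ be an interval that misses it with probability at most $\alpha$ when $S$ is fixed. Without its two slack parameters, the theorem reads as follows.

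\begin{theorem}[Informal]
Suppose that, whatever the data, no set of selections is more than $e^\eta$ times as likely under $\hat S$ as under $\hat S_0$. Then,
$$\PP{\beta_{\hat S}\notin \ci_{\hat S}^{(\alpha e^{-\eta})}}\le \alpha .$$
\end{theorem}

Our proof follows a single number. Hold the data fixed, take the probability that the algorithm picks a failing interval, and subtract $e^\eta$ times the probability that the oracle does. Classical coverage bounds the mean of this difference from below, and stability bounds it from above. Together the two bounds are the theorem, slack parameters included.

The original proof is already short, and ours uses the same two hypotheses in the same roles. The contribution is to remove the intermediate result and its bookkeeping, and in doing so to obtain the optimal constant.

\paragraph{Organization.}
Section~\ref{sec:vignettes} gives two small examples, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:stability} fixes the definitions. Section~\ref{sec:ci} states the theorem and its sharpness, and compares the two proofs. Sections~\ref{sec:regression} and~\ref{sec:conditional} treat linear regression and conditional coverage, and Section~\ref{sec:discussion} concludes. Proofs are in the Appendix; the main one is Appendix~\ref{app:main}.

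\section{Motivating vignettes}
\label{sec:vignettes}

The first example explains the factor $e^\eta$, and the second explains the additive terms.

\paragraph{Vignette 1: Counting in a table.}
Form a table with one row for each of finitely many equally likely data sets, and one column for each of $N$ selections. Mark a cell when the corresponding interval misses. Classical coverage says that at most a fraction $\alpha$ of each column is marked, so the marked fraction of a row is at most $\alpha$ on average. If an algorithm never gives a column probability above $e^\eta/N$, then in each row its chance of hitting a mark is at most $e^\eta$ times the marked fraction of that row. Its miscoverage is therefore at most $e^\eta\alpha$.

\paragraph{Vignette 2: Two ways to cheat.}
Now let the algorithm pick a failing interval deliberately in two situations: always on a set of data of probability $\nu$, and with probability $\tau$ on all other data. The second allowance is useless where the first applies. The total probability of cheating is thus $\nu+(1-\nu)\tau$, which is $\tau\nu$ less than the sum of the allowances.

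\section{Related work}
\label{sec:related}

We describe the earlier proofs of the result, and then the sources of the ideas used here.

\paragraph{Stability and near-independence.}
The theorem is due to Zrnic and Jordan~\cite[Theorem 2]{zrnic}, whose proof is the shortest one of the full statement known to us. Their notion of stability comes from the typical stability of Bassily and Freund~\cite{bassily}. Both papers first show that the joint law of the input and output is close to a product law, and then specialize to the event of interest. The same two-stage plan underlies the use of max-information in adaptive data analysis~\cite{dwork,rogers}. Hegazy et al.~\cite{hegazy} carry the theorem over to selection among conformal sets, and give an example with $\nu=0$ in which it is tight.

\paragraph{Averaging against a prior.}
Averaging failure events against a data-independent distribution, and then exchanging the order of integration, is a standard extension of the weighted union bound. It is used, for instance, in the Occam's hammer of Blanchard and Fleuret~\cite{blanchard}. For finite spaces and $\tau=\nu=0$, the theorem also follows from the maximal-leakage inequality of Issa et al.~\cite[Theorem 2]{issa}.

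\paragraph{Change of measure.}
The difference we study has the form $P(A)-e^\eta Q(A)$. Its supremum over $A$ is the hockey-stick divergence; see Liu et al.~\cite{liu} for the resulting inequalities. We evaluate it at one set per data value and need no theory of divergences. Banerjee~\cite{banerjee} also bounds miscoverage by averaging a pointwise inequality. That argument conditions on the selection, uses a regular conditional law of the data, and gives an additive total-variation penalty.

\section{Algorithmic stability and selection}
\label{sec:stability}

The data $y$ have law $\cP_y$ on a measurable space $\cY$, and selections lie in a measurable space $\cS$. The setting of~\cite{zrnic} is $\cY=\mathbb{R}^n$. Any auxiliary quantity used by the intervals, such as an independent variance estimate, is counted as part of $y$.

A randomized selection algorithm is a probability kernel from $\cY$ to $\cS$. We write $\hat S(\omega)$ for its output on a fixed input $\omega$, and $\hat S$ for its output on $y$. Thus, for measurable $B\subseteq\cY\times\cS$ with sections $B_\omega=\{S:(\omega,S)\in B\}$,
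\begin{equation}
\label{eq:kernel}
\PP{(y,\hat S)\in B}=\int \PP{\hat S(\omega)\in B_\omega}\,\cP_y(d\omega).
\end{equation}

The next definition is that of~\cite{zrnic}, written in terms of the law $\pi$ of the oracle.

\begin{definition}[Stability]
\label{def:stability}
Let $\eta\ge0$ and $\tau,\nu\in[0,1]$. The algorithm is \emph{$(\eta,\tau,\nu)$-stable} if there is a probability measure $\pi$ on $\cS$, allowed to depend on $\cP_y$, such that for all $\omega$ outside a set of $\cP_y$-probability at most $\nu$,
\begin{equation}
\label{eq:stable}
\PP{\hat S(\omega)\in\cO}\le e^\eta\pi(\cO)+\tau\quad\text{for every measurable }\cO\subseteq\cS .
\end{equation}
\end{definition}

The only outside result needed for the main theorem is Tonelli's theorem~\cite[Chapter 1]{kallenberg}. For measurable $B\subseteq\cY\times\cS$, it says that both integrands below are measurable and that
\begin{equation}
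\label{eq:tonelli}
\int \pi(B_\omega)\,\cP_y(d\omega)=\int \PP{(y,S)\in B}\,\pi(dS).
\end{equation}

\section{Confidence intervals after stable selection}
\label{sec:ci}

For each $S\in\cS$, let $\ci_S^{(\alpha)}=\ci_S^{(\alpha)}(y)$ be a confidence set for a target $\beta_S$, which may be a vector. We assume classical coverage:
\begin{equation}
\label{eq:classical}
\PP{\beta_S\notin\ci_S^{(\alpha)}}\le\alpha\quad\text{for every fixed }S\in\cS.
\end{equation}
As is implicit in~\cite{zrnic}, the set of pairs $(\omega,S)$ with $\beta_S\notin\ci_S^{(\alpha)}(\omega)$ is taken to be measurable.

Once the data are fixed, only one set of selections matters, namely those whose intervals fail. This is the only set to which we apply Eq.~\eqref{eq:stable}.

\begin{theorem}
\label{thm:main}
For every $(\eta,\tau,\nu)$-stable selection $\hat S$ and every $\delta\in(0,1)$,
$$\PP{\beta_{\hat S}\notin\ci_{\hat S}^{(\delta e^{-\eta})}}\le\delta+\tau+\nu-\tau\nu .$$
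\end{theorem}

Dropping the last term gives Theorem 2 of~\cite{zrnic}, under the same hypotheses. No further term can be saved.

\begin{proposition}
\label{prop:sharp}
Let $\eta\ge0$, $\tau,\nu\in[0,1)$, and $\delta\in(0,1)$. There exist a data distribution on $\mathbb{R}^2$, intervals satisfying Eq.~\eqref{eq:classical} with $\alpha=\delta e^{-\eta}$, and an $(\eta,\tau,\nu)$-stable selection whose miscoverage equals $\min\{1,\ \delta+\tau+\nu-\tau\nu\}$.
\end{proposition}

\subsection{Comparison with the earlier proof}

The argument in~\cite{zrnic} has three stages. It first compares $(y,\hat S)$ with $(y,\hat S_0)$ on an arbitrary event intersected with the set of typical data. It then removes that intersection, obtaining an indistinguishability statement for the two joint laws (their Lemma 1). Finally, it specializes to the miscoverage event and conditions on $\hat S_0$.

In Appendix~\ref{app:main}, the first two stages are replaced by one observation: a random variable that is at most $1$, and exceeds $\tau$ with probability at most $\nu$, has mean at most $\tau+(1-\tau)\nu$. There is no comparison of joint laws, no restriction to typical data to be undone, and no oracle draw to be placed on the same probability space as $y$. The third stage becomes one use of Eq.~\eqref{eq:tonelli}.

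This remaining step says that a selection drawn from $\pi$, without looking at the data, preserves classical coverage. It is precisely the case $\eta=\tau=\nu=0$ of Theorem~\ref{thm:main}, so every proof of the theorem must establish it. Beyond that case, our proof uses only the definition of stability and the observation above.

\section{Model selection in linear regression}
\label{sec:regression}

In the fixed-design framework of Berk et al.~\cite{berk}, a selection is a nonempty set $M$ of columns of $X\in\mathbb{R}^{n\times d}$ such that $X_M$ has full column rank. The target $\beta_M$ is the vector of least-squares coefficients of the mean response on $X_M$. Let $\ci_M^{(\alpha)}$ be a product of intervals that, for fixed $M$, covers all coordinates of $\beta_M$ with probability at least $1-\alpha$. Theorem~\ref{thm:main} then gives simultaneous coverage over the selected variables.

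Zrnic and Jordan handle arbitrary sparse selections by a separate argument about joint laws~\cite[Proposition 1]{zrnic}. That argument can also be dropped. As Hegazy et al.~\cite{hegazy} note, a uniform oracle turns the stability correction into the Bonferroni correction.

\begin{corollary}
\label{cor:sparse}
Any selection $\hat M$ with values in a fixed class $\cM$ of $N$ models is $(\log N,0,0)$-stable. Hence, for $\delta\in(0,1)$,
$$\PP{\beta_{\hat M}\notin\ci_{\hat M}^{(\delta/N)}}\le\delta .$$
\end{corollary}

For models of size at most $s\le d$ we have $N\le(ed/s)^s$, so $\eta=s\log(ed/s)$ suffices. This is the rate obtained in~\cite{zrnic}, without the extra $\log(1/\tau)$ in $\eta$ or the extra $\tau$ in the error probability.

\section{Conditional coverage}
\label{sec:conditional}

The proof of the near-independence lemma is used once more in~\cite{zrnic}, to derive a conditional guarantee (their Lemma 2). This too follows by applying stability to a single set, now a singleton. We assume here that singletons in $\cS$ are measurable.

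\begin{proposition}
\label{prop:conditional}
Let $E\subseteq\cY$ have positive probability, and let $\pi$ be the law of $\hat S$ given $y\in E$. Suppose that Eq.~\eqref{eq:stable} holds with $\tau=0$ for all $\omega\in E$. Then, for every $S$ with $\pi(\{S\})>0$ and every measurable $A\subseteq\cY$,
$$\PPst{y\in A}{\hat S=S,\ y\in E}\le e^\eta\,\PPst{y\in A}{y\in E}.$$
\end{proposition}

\section{Discussion}
\label{sec:discussion}

Coverage after stable selection reduces to two bounds on the mean of one random variable, and the regression and conditional guarantees need no near-independence lemma either. The argument is elementary enough that it may be folklore, although we have not seen it, or the constant it gives, in the literature.

The gain of $\tau\nu$ is numerically small. Its interest is that, by Proposition~\ref{prop:sharp}, the three stability parameters alone imply nothing better. Perry et al.~\cite{perry} find that stability-based intervals can be much wider than alternatives for the same selection rule. Closing such gaps requires more information about the rule or the intervals than Theorem~\ref{thm:main} assumes.

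\begin{thebibliography}{12}

\bibitem{banerjee}
Sayantan Banerjee.
\newblock A leakage bound for confidence sets after black-box selection.
\newblock \emph{arXiv:2604.26706}, 2026.

\bibitem{bassily}
Raef Bassily and Yoav Freund.
\newblock Typical stability.
\newblock \emph{arXiv:1604.03336}, 2016.

\bibitem{berk}
Richard Berk, Lawrence Brown, Andreas Buja, Kai Zhang, and Linda Zhao.
\newblock Valid post-selection inference.
\newblock \emph{Annals of Statistics}, 41(2):802--837, 2013.

\bibitem{blanchard}
Gilles Blanchard and Fran\c{c}ois Fleuret.
\newblock Occam's hammer.
\newblock In \emph{Conference on Learning Theory (COLT)}, 2007.

\bibitem{dwork}
Cynthia Dwork, Vitaly Feldman, Moritz Hardt, Toniann Pitassi, Omer Reingold, and Aaron Roth.
\newblock Generalization in adaptive data analysis and holdout reuse.
\newblock In \emph{Advances in Neural Information Processing Systems}, pages 2350--2358, 2015.

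\bibitem{hegazy}
Mahmoud Hegazy, Liviu Aolaritei, Michael~I. Jordan, and Aymeric Dieuleveut.
\newblock Valid selection among conformal sets.
\newblock \emph{arXiv:2506.20173}, 2025.

\bibitem{issa}
Ibrahim Issa, Amedeo~Roberto Esposito, and Michael Gastpar.
\newblock Strengthened information-theoretic bounds on the generalization error.
\newblock \emph{arXiv:1903.03787}, 2019.

\bibitem{kallenberg}
Olav Kallenberg.
\newblock \emph{Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{liu}
Yanxiao Liu, Yijun Fan, and Deniz G\"und\"uz.
\newblock Tighter information-theoretic generalization bounds via a novel class of change of measure inequalities.
\newblock \emph{arXiv:2602.07999}, 2026.

\bibitem{perry}
Ronan Perry, Zichun Xu, Olivia McGough, and Daniela Witten.
\newblock Infer-and-widen, or not?
\newblock \emph{arXiv:2408.06323}, 2024.

\bibitem{rogers}
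Ryan Rogers, Aaron Roth, Adam Smith, and Om Thakkar.
\newblock Max-information, differential privacy, and post-selection hypothesis testing.
\newblock In \emph{IEEE Symposium on Foundations of Computer Science (FOCS)}, pages 487--494, 2016.

\bibitem{zrnic}
Tijana Zrnic and Michael~I. Jordan.
\newblock Post-selection inference via algorithmic stability.
\newblock \emph{Annals of Statistics}, 51(4):1666--1691, 2023.
\newblock Numbering follows the preprint, arXiv:2011.09462.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $B_\omega=\{S:\beta_S\notin\ci_S^{(\delta e^{-\eta})}(\omega)\}$ and $D(\omega)=\PP{\hat S(\omega)\in B_\omega}-e^\eta\pi(B_\omega)$. Then,
$$\PP{\beta_{\hat S}\notin\ci_{\hat S}^{(\delta e^{-\eta})}}-\delta\ \le\ \E[D(y)]\ \le\ \tau+(1-\tau)\nu .$$
The left inequality holds because the first term of $D$ averages to the miscoverage probability by Eq.~\eqref{eq:kernel}, while $\E[\pi(B_y)]\le\delta e^{-\eta}$ by Tonelli's theorem and Eq.~\eqref{eq:classical}. The right inequality holds because $D\le1$ everywhere, while stability with $\cO=B_\omega$ gives $D(\omega)\le\tau$ outside a set of probability at most $\nu$. \qed

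\subsection{Proof of Proposition~\ref{prop:sharp}}

Set $m=\min\{\delta/(1-\nu),\,1-\tau\}$ and $r=me^{-\eta}$, so that $0<r\le m\le1$. Let $y=(u,v)$ be uniform on $[0,1)^2$, let $\cS=[0,1)$, and let every target equal $0$. For a selection $S$, write $t=(S-u)\bmod 1$. Report the failing interval $[1,2]$ if $t=0$, or if $v\ge\nu$ and $t<r$. Otherwise report $[-1,1]$. For fixed $S$, the variable $t$ is uniform and independent of $v$, so the miscoverage is $(1-\nu)r\le\delta e^{-\eta}$.

The algorithm outputs $\hat S=(u+T)\bmod1$. If $v<\nu$, it takes $T=0$. If $v\ge\nu$, it takes
$$T=0\ \text{ with probability }\tau,\qquad T\sim\mathrm{Unif}[0,r)\ \text{ with probability }m,$$
and $T\sim\mathrm{Unif}[r,1)$ with the remaining probability $1-\tau-m$. (If $r=1$, this last probability is zero.)

For a fixed input with $v\ge\nu$, the law of the output is an atom of mass $\tau$ plus a part with a density. The density equals $m/r=e^\eta$ on a set of length $r$. Elsewhere it equals $(1-\tau-m)/(1-r)$, which is at most $1$ because $r\le m$. Hence Eq.~\eqref{eq:stable} holds with $\pi$ uniform whenever $v\ge\nu$, and the algorithm is $(\eta,\tau,\nu)$-stable.

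The selected interval fails exactly when $T<r$. This has probability
$$\nu+(1-\nu)(\tau+m)=\nu+(1-\nu)\tau+\min\{\delta,\,(1-\nu)(1-\tau)\}=\min\{1,\ \delta+\tau+\nu-\tau\nu\}.$$
\qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

Take $\pi$ uniform on $\cM$. Every nonempty $\cO\subseteq\cM$ has $N\pi(\cO)\ge1\ge\PP{\hat M(\omega)\in\cO}$, so Eq.~\eqref{eq:stable} holds for all $\omega$ with $e^\eta=N$ and $\tau=0$. Now apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:conditional}}

By Eq.~\eqref{eq:kernel}, and by Eq.~\eqref{eq:stable} with $\cO=\{S\}$,
$$\PP{y\in A\cap E,\ \hat S=S}=\int_{A\cap E}\PP{\hat S(\omega)=S}\,\cP_y(d\omega)\le e^\eta\,\pi(\{S\})\,\PP{y\in A\cap E}.$$
Divide by $\PP{\hat S=S,\ y\in E}=\pi(\{S\})\,\PP{y\in E}$, which is positive. \qed

\end{document}
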